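\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{construction}[lemma]{Construction}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\Rem}{\mathrm{Rem}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}

\title{Tur\'an Exponents and the Time Complexity of the\\ $H$-Free Edge-Deletion Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Gishboliner and Honest recently proved that computing the distance of a graph to $H$-freeness is NP-hard whenever $H$ contains a cycle. Exhaustive search computes this distance in time $2^{O(\ex(n,H)\log n)}$. Assuming the randomized Satisfiability Hypothesis, we show that this is optimal, up to a factor $n^{o(1)}$ in the exponent, for $C_4,C_6,C_{10}$, for $K_{s,t}$ with $t$ large, and for a general class of rooted powers. In particular, for every rational $\alpha\in(1,2)$ there is a bipartite graph $H$ for which the complexity of the problem is $2^{n^{\alpha+o(1)}}$. For every $H$ containing a cycle we prove a lower bound of $2^{n^{2-1/m_2(H)-o(1)}}$. Hence the problem can be solved in time $2^{n^{1+o(1)}}$ if and only if $H$ is a forest.
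\end{abstract}

\section{Introduction}

For graphs $H$ and $G$, let $\Rem_H(G)$ be the least number of edges that must be deleted from $G$ in order to destroy all (not necessarily induced) copies of $H$. The study of such edge-deletion problems goes back to Yannakakis \cite{Yan}. Alon, Shapira and Sudakov \cite{ASS} proved that computing $\Rem_H(\cdot)$ is NP-hard for non-bipartite $H$, and asked what happens for the remaining graphs. Gishboliner, Levanzov and Shapira \cite{GLS} settled the case of forests, and Gishboliner and Honest \cite{GH} proved NP-hardness for every $H$ containing a cycle. Thus the problem is polynomial for star forests and NP-hard otherwise.

This leaves open how much time the hard cases require. Extremal graph theory gives an upper bound. An $H$-free subgraph of an $n$-vertex graph has at most $\ex(n,H)$ edges, so listing edge-sets in order of size computes $\Rem_H(G)$ in time $n^{O(\ex(n,H)+1)}$. For $H=C_4$ this is $2^{O(n^{3/2}\log n)}$. Following Stearns and Hunt \cite{SH}, define the {\em power index}
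$$\pi(H):=\inf\{a\geq 0:\ \Rem_H(\cdot)\text{ can be computed in time }2^{O(n^a)}\text{ on $n$-vertex graphs}\}.$$
Throughout, algorithms may be randomized with bounded error. By the above,
\begin{equation}\label{eq:upper}
\pi(H)\leq\alpha(H):=\limsup_{n\to\infty}\frac{\log\ex(n,H)}{\log n}
\end{equation}
for every $H$ with $\ex(n,H)>0$ for large $n$. We call $\alpha(H)$ the {\em Tur\'an exponent} of $H$. Graphs with $O(n)$ edges can be handled in time $2^{O(n)}$, so a reduction producing sparse graphs cannot show that $\pi(H)>1$. To our knowledge, no bound $\pi(H)>1$ was known for any bipartite $H$.

Let $\sigma\leq1$ be the infimum of all $a\geq 0$ such that 3-SAT with $m$ clauses can be solved in time $2^{O(m^a)}$. The {\em Satisfiability Hypothesis} (SH) of \cite{SH}, in its randomized form, states that $\sigma=1$. The recently announced refutations of the Exponential Time Hypothesis \cite{Claude,OpenAI} do not refute SH; see \cite{LongLive}. Our main result is that under SH, equality holds in \eqref{eq:upper} for the classical degenerate Tur\'an problems below. Here $\theta_{\ell,t}$ consists of $t$ internally disjoint paths of length $\ell$ with common ends.

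\begin{theorem}\label{thm:main}
Assume SH. Then $\pi(H)=\alpha(H)$ in each of the following cases.
\begin{enumerate}
\item $H=C_{2k}$ with $k\in\{2,3,5\}$, where $\pi(H)=1+1/k$.
\item $H=K_{s,t}$ with $s\geq2$ and $t\geq t_0(s)$, where $\pi(H)=2-1/s$.
\item $H=\theta_{\ell,t}$ with $\ell\geq4$ and $t\geq t_0(\ell)$, where $\pi(H)=1+1/\ell$.
\end{enumerate}
Moreover, for every rational $\alpha\in(1,2)$ there is a bipartite graph $H$ with $\pi(H)=\alpha(H)=\alpha$.
\end{theorem}

For most bipartite graphs $\alpha(H)$ is unknown. The best general lower bound is the probabilistic one, $\alpha(H)\geq2-1/m_2(H)$, where $m_2(H)$ is the maximum of $\frac{e(J)-1}{v(J)-2}$ over subgraphs $J\subseteq H$ with $v(J)\geq3$. We prove the same bound for the running time.

\begin{theorem}\label{thm:general}
If $H$ contains a cycle, then $\pi(H)\geq\sigma\cdot(2-1/m_2(H))$. There is $\delta=\delta(H)>0$ such that this bound also holds for approximating $\Rem_H(\cdot)$ within a factor of $1+\delta$.
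\end{theorem}

\begin{corollary}\label{cor:forest}
Assume SH, and let $H$ have at least one edge. Then $\pi(H)\leq1$ if and only if $H$ is a forest.
\end{corollary}

Most of Theorem \ref{thm:main} follows from an analogous statement for the random algebraic method. A {\em rooted graph} is a graph $F$ without isolated vertices, together with an independent set $R\neq V(F)$ of {\em roots}. Its {\em density} is $\rho=e(F)/|V(F)\setminus R|$. For a set $S$ of non-roots, let $e(S)$ be the number of edges meeting $S$. Call $F$ {\em balanced} if $e(S)\geq\rho|S|$ for all $S$, and {\em strictly balanced} if the inequality is strict whenever $\emptyset\neq S\neq V(F)\setminus R$. The power $F^t$ consists of $t$ copies of $F$ which share their roots and are otherwise disjoint. Bukh and Conlon \cite{BC} showed that $\alpha(F^t)\geq2-1/\rho$ for balanced $F$ and large $t$ (see also \cite{CJJ}).

\begin{theorem}\label{thm:powers}
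Let $F$ be a strictly balanced rooted graph of density $\rho>1$ whose number of non-roots is not $2$. Then $\pi(F^t)\geq\sigma\cdot(2-1/\rho)$ for all $t\geq t_0(F)$.
\end{theorem}

Lower bounds above $2^{O(n)}$ are known for some other graph problems, including subgraph isomorphism \cite{Cygan}, rainbow coloring \cite{KLS} and list edge coloring \cite{KS}. As in \cite{KLS,KS}, we store the variables of a formula on edges, so that there are far fewer vertices than variables. The new difficulty is that the graph must be almost as dense as an extremal $H$-free graph, while containing only the copies of $H$ that we intend.

For Theorems \ref{thm:general} and \ref{thm:powers} we start from the reduction used in \cite{AS,GH}, in which vertices of a vertex-cover instance become edges, and edges of the instance become gadgets. We then {\em fold} the resulting sparse graph by identifying vertices. A uniformly random folding gives Theorem \ref{thm:general}. To go further we fold by random polynomials, following \cite{Bukh,BC}. This requires the graph to be algebraically defined, so we first route the instance through a Bene\v{s} network built on a group. The reduction for even cycles uses the same network and is deterministic. The other two reductions are randomized.

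\paragraph{Paper organization:} Section \ref{sec:prelim} collects the tools we use, and Section \ref{sec:construction} describes routing and folding. Section \ref{sec:cycles} treats even cycles. Theorems \ref{thm:general} and \ref{thm:powers} are proved in Sections \ref{sec:general} and \ref{sec:powers}. Section \ref{sec:final} derives Theorem \ref{thm:main} and Corollary \ref{cor:forest}.

\paragraph{Notation:} We write $\tau(X)$ for the vertex-cover number of $X$, and {\em whp} for ``with probability $1-o(1)$''. Implicit constants may depend on the forbidden graph and on other fixed parameters, but not on the input formula.

\paragraph{Declaration of Use of AI:} The proofs and the text of this paper were produced by an AI model.

\section{Preliminaries}\label{sec:prelim}

The following is the quasi-linear PCP theorem \cite{BSS,Dinur}, combined with the linear-size reductions of \cite{PY}.

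\begin{lemma}\label{lem:gap}
There are constants $\Delta,\gamma>0$ and a polynomial-time algorithm which, given a 3-CNF formula with $m$ clauses, outputs an integer $\kappa$ and a graph $X$ with the following properties. The graph $X$ has $M$ vertices, where $m\leq M\leq m(\log m)^{O(1)}$, and all degrees between $1$ and $\Delta$. If the formula is satisfiable then $\tau(X)\leq\kappa$, and otherwise $\tau(X)\geq\kappa+\gamma M$.
\end{lemma}

Replacing an edge by a path of length $2i+1$ raises $\tau$ by exactly $i$. Such subdivisions therefore preserve the additive gap $\gamma M$.

For $\rho>1$, put $\beta=2-1/\rho$ and
$$f_\rho(J):=v(J)-e(J)/\rho-\beta .$$
An edge has $f_\rho=0$, and a graph with at most one vertex has $f_\rho<0$. Also,
\begin{equation}\label{eq:modular}
f_\rho(J_1\cup J_2)=f_\rho(J_1)+f_\rho(J_2)-f_\rho(J_1\cap J_2).
\end{equation}
A graph is an {\em amalgam} of certain subgraphs, called {\em bags}, if it can be built by adding the bags one at a time so that each new bag meets the previous ones in exactly one edge and its two ends. The bags are then induced subgraphs, and they form a tree-decomposition.

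\begin{lemma}\label{lem:amalgam}
Each of the following properties is preserved when two graphs are glued along an edge or along at most one vertex: (i) $f_\rho(J)\geq0$ for all subgraphs $J$ with $e(J)\geq1$; (ii) $f_\rho(J)>0$ for all subgraphs $J$ with $e(J)\geq2$.
\end{lemma}
\begin{proof}
It suffices to consider an induced subgraph $J$, with parts $J_1,J_2$ in the two graphs. If $J_2$ has no edge then $f_\rho(J)\geq f_\rho(J_1)$, and symmetrically. Otherwise apply \eqref{eq:modular}. If $J_1\cap J_2$ has at most one vertex, then $f_\rho(J)>0$. If it is an edge, then $f_\rho(J)=f_\rho(J_1)+f_\rho(J_2)$, and $e(J)\geq2$ implies $e(J_i)\geq2$ for some $i$.
\end{proof}

We use the hypergraph container theorem \cite{BMS,ST} in the following form, which is a consequence of \cite[Corollary 3.6]{ST}. Here $\Delta_j$ is the maximum number of edges containing $j$ given vertices.

\begin{theorem}\label{thm:containers}
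For all $r\geq2$ and $\varepsilon_0>0$ there is $c>0$ with the following property. Let $0<p<1/2$, and let $\mathcal G$ be an $N$-vertex $r$-uniform hypergraph with $\Delta_j(\mathcal G)\leq cp^{j-1}e(\mathcal G)/N$ for $2\leq j\leq r$. Then there are at most $\exp(c^{-1}pN\log(1/p))$ vertex-sets, each spanning at most $\varepsilon_0e(\mathcal G)$ edges, such that every independent set is contained in one of them.
\end{theorem}

We also need a theorem of Chatzidakis, van den Dries and Macintyre \cite{CDM}. For every first-order formula in the language of rings there is a constant $C$ such that every non-empty set which the formula defines over a finite field $\F_q$, with any parameters, has size between $q^j/C$ and $Cq^j$ for some integer $j\geq0$.

\begin{lemma}\label{lem:definable}
For every formula there is $C$ such that each set $Y\subseteq(\F_q^k)^p$ which it defines, with any parameters, satisfies one of the following.
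\begin{enumerate}
\item $Y$ is covered by at most $C$ fibers $\{y\in Y:y_i=z\}$, where $i\in[p]$ and $z\in\F_q^k$.
\item $Y$ contains at least $q/C$ tuples, no two of which have a common entry.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $q$ is large and $|Y|=\Theta(q^j)$. Every fiber has size $\Omega(q^j)$ or $O(q^{j-1})$, and only $O(1)$ fibers are of the first kind. Remove these. The remaining set $Y'$ is defined by a formula of bounded length. If $|Y'|=\Theta(q^j)$, then Item 2 follows greedily, since each tuple of $Y'$ shares an entry with only $O(q^{j-1})$ others. Otherwise $Y'$ is empty or has a smaller value of $j$, and we repeat the argument with $Y'$. There are at most $kp+1$ rounds.
\end{proof}

\section{The main construction}\label{sec:construction}

We first adapt the rearrangeable network of Bene\v{s} \cite{Benes} to an arbitrary 2-group.

\begin{lemma}\label{lem:benes}
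Let $W$ be a group of order $2^L$. There are $x_1,\dots,x_{2L}\in W$ such that every permutation of $W$ is a composition of $2L$ permutations, the $i$th of which sends each $w$ to $w$, $x_iw$ or $x_i^{-1}w$.
\end{lemma}
\begin{proof}
Take subgroups $\{1\}=W_0<\dots<W_L=W$, each of index 2 in the next, and take $y_i\in W_i\setminus W_{i-1}$. We show by induction that the sequence $y_i,\dots,y_1,y_1,\dots,y_i$ routes every permutation of a coset $W_iw$ inside that coset.

The coset splits into two cosets of $W_{i-1}$. Left multiplication by $y_i$ maps the first half onto the second, which defines a perfect matching between them. Join two elements if they are matched or if their destinations are matched. This graph is a union of two perfect matchings, so it is bipartite. In the first step, move one color class into the first half and the other into the second, each element either staying put or moving to its partner. Inside each half, use induction to bring each element to its destination or to the partner of its destination. The last step finishes the routing.
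\end{proof}

\begin{construction}[The network $\D$ and its cover]\label{con:network}
Let $W$ be a group of order $2^L$, let $h\geq3$ be odd, and put $x_{2L+1}=1$. Let $X$ be a loopless multigraph with $V(X)\subseteq W$, whose edges are oriented and partitioned into a bounded number of matchings.
\begin{itemize}
\item Start with a vertex $o$. For each matching, add a sequence $o=d_0,d_1,\dots,d_{2L+1}=o$ with new inner vertices. Join $d_{i-1}$ to $d_i$ by three arcs with {\em voltages} $1,x_i,x_i^{-1}$.
\item Replace each arc by a directed path of $h$ arcs, called a {\em segment}. Its first arc inherits the voltage and the others get voltage $1$. Call the resulting digraph $\D$, and let $\gamma_g$ be the voltage of the arc $g$.
\item The {\em cover} of $\D$ has vertex-set $V(\D)\times W$. For each arc $g=dd'$ and each $w\in W$, it has an arc $(g,w)$ from $(d,w)$ to $(d',\gamma_gw)$.
\end{itemize}
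\end{construction}

Ignoring directions, $\D$ has $O(hL)$ vertices and girth at least $2h$. Its maximum degree is bounded independently of $h$ and $L$.

\begin{lemma}\label{lem:route}
In time $|W|^{O(1)}$ one can find an induced subgraph $X^*$ of the cover which is a subdivision of $X$. Each $w\in V(X)$ is placed at $(o,w)$. Each edge becomes a directed path of the odd length $h(2L+1)$, lying over the sequence of its matching.
\end{lemma}
\begin{proof}
Extend each oriented matching to a permutation of $W$, route it by Lemma \ref{lem:benes}, and keep the paths corresponding to edges of $X$. These paths are internally disjoint. Their union is induced, because each lifted segment is either used entirely or has no used inner vertex.
\end{proof}

Over any subtree of $\D$ we can rename each $(d,w)$ as $(d,a_dw)$, for suitable $a_d\in W$, so that all voltages on the subtree become $1$. We call this {\em trivializing}. It maps left cosets $wU$ of a subgroup $U$ to left cosets of $U$.

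We now define folding. Given a labeling $\lambda$ of the vertices of a graph $A$, let $\lambda(A)$ be the simple graph whose vertices are the labels and whose edges are the pairs $\lambda(a)\lambda(b)$ with $ab\in E(A)$ and $\lambda(a)\neq\lambda(b)$. A {\em lift} of a graph $F$ is a subgraph $J\subseteq A$ without isolated vertices, together with a homomorphism $\varphi:J\to F$ which is bijective on edges. The lift is {\em valid} if for all $a,b\in V(J)$ we have $\lambda(a)=\lambda(b)$ exactly when $\varphi(a)=\varphi(b)$. If $F$ has no isolated vertices, then every copy of $F$ in $\lambda(A)$ gives a valid lift, by choosing a preimage for each edge.

\section{Even cycles}\label{sec:cycles}

\begin{theorem}\label{thm:cycles}
Let $k\in\{2,3,5\}$. There is a deterministic polynomial-time reduction from 3-SAT with $m$ clauses to computing $\Rem_{C_{2k}}(\cdot)$ on graphs with $O(m^{k/(k+1)}\log m)$ vertices. Hence $\pi(C_{2k})\geq\sigma\cdot(1+1/k)$.
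\end{theorem}

We use the following standard facts \cite{Carter,VM}. Let $q\geq16$ be a power of 2. Let $\widehat W$ be the group generated by the positive root subgroups in the Chevalley group of type $A_2$, $B_2$ or $G_2$ over $\F_q$, for $k=2,3,5$ respectively. It has order $q^{k+1}$, and its simple root subgroups $U_1,U_2$ have order $q$. Let $\Gamma$ be the bipartite graph on $\widehat W/U_1\sqcup\widehat W/U_2$ with an edge $\{wU_1,wU_2\}$ for each $w\in\widehat W$. This is a subgraph of the incidence graph of a generalized $(k+1)$-gon, so it is simple and has girth greater than $2k$. Finally, there is a homomorphism $\widehat W\to(\F_q,+)$ which is bijective on $U_1$ and trivial on $U_2$.

Compose this homomorphism with a surjection onto $\F_2^4$, and let $W$ be the kernel. Call the edges $w\in W$ {\em main} and the other edges {\em spare}. Each $x\in\widehat W/U_1$ has $q/16$ main edges and $15q/16$ spare edges. Each $v\in\widehat W/U_2$ has edges of only one kind, and we call $v$ main or spare accordingly. Left multiplication by $W$ preserves this structure.

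\begin{proof}[Proof of Theorem \ref{thm:cycles}]
After a standard linear-size reduction, each clause has three literals (possibly repeated, but not complementary) and each variable occurs $O(1)$ times. Let $X$ be the multigraph on the clauses with an oriented edge for each pair of complementary literal occurrences. Mark the edge with the positions $(a,b)\in[3]^2$ of the two occurrences. Partition the edges into $O(1)$ matchings, each with a constant mark. Take the least $q$ with $|W|\geq v(X)$, and apply Construction \ref{con:network} and Lemma \ref{lem:route} with $h=7$.

Give $o$ the {\em values} $1,2,3$, and give every other vertex of $\D$ the values $1,2$. Let $p_d$ be the number of values of $d$. Each arc $g=dd'$ gets a {\em forbidden pair} $(a_g,b_g)$. If the matching of $g$ has mark $(a,b)$, then $a_g=a$ when $d=o$ and $a_g=2$ otherwise, while $b_g=b$ when $d'=o$ and $b_g=1$ otherwise. The inner vertices of a subdivided edge can be given values avoiding all forbidden pairs unless its ends have the values $(a,b)$. So the formula is satisfiable if and only if $X^*$ has a {\em good} assignment, meaning one in which no arc takes its forbidden pair.

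We build a graph $G$. For each $d\in V(\D)$ it has a {\em layer}, containing a vertex $v_d$ for each $v\in\widehat W/U_2$ and vertices $x_d^1,\dots,x_d^{p_d}$ for each $x\in\widehat W/U_1$. We add the following.
\begin{itemize}
\item {\em Choice edges.} For each $(d,w)\in V(X^*)$, where $w$ is the edge $xv$, add all the edges $x_d^av_d$.
\item {\em Rungs.} For each arc $g=dd'$, add paths of length $k-1$ with new inner vertices. They go from $x_d^{a_g}$ to $(\gamma_gx)_{d'}^{b_g}$ for every $x$, and from $v_d$ to $(\gamma_gv)_{d'}$ for every main $v$.
\item {\em Links, if $k=2$.} For all $d,x$ and $a<b$, add to layer $d$ a new vertex adjacent to $x_d^a$ and $x_d^b$.
\item {\em Links, if $k\geq3$.} For all $d,x$ and $a<b$, add to layer $d$ further copies $y_1,\dots,y_{k-2}$ of $x$. For each $(d,w)\in V(X^*)$ with $x\in w$, add a path $x_d^a,v^1_d,y_1,v^2_d,\dots,y_{k-2},v_d^{k-1},x_d^b$, where the $xv^i$ are spare edges. Use no spare edge twice in the same layer. This is possible since $3(k-1)\leq15$.
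\end{itemize}
Then $v(G)=O(q^k\log q)$, as required. Put $\kappa=\sum_{(d,w)\in V(X^*)}(p_d-1)$. We claim that $\Rem_{C_{2k}}(G)\leq\kappa$ if and only if a good assignment exists.

Suppose that deleting at most $\kappa$ edges makes $G$ free of $C_{2k}$. If $k\geq3$, the choice edges and links of $(d,w)$ contain one $2k$-cycle for each pair $a<b$, and at least $p_d-1$ deletions are needed to destroy these cycles. If $k=2$, fix $d,x$ and consider the edges between $x_d^1,\dots,x_d^{p_d}$ and their neighbors in the layer. These neighbors are $\binom{p_d}2$ link vertices and some number $u$ of vertices $v_d$. In a $C_4$-free subgraph, the degrees $i$ of these neighbors satisfy $\sum\binom i2\leq\binom{p_d}2$. Since $i\leq1+\binom i2$, at least $(p_d-1)u$ edges are deleted, and equality forces every such $i$ to be positive.

In both cases these lower bounds concern disjoint edge-sets and sum to $\kappa$. So all rungs survive, and each $(d,w)$ keeps a choice edge $x_d^av_d$. Assign to $(d,w)$ such a value $a$. A forbidden pair would give a $2k$-cycle consisting of two choice edges and two rungs. Hence the assignment is good.

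Conversely, given a good assignment, delete the $\kappa$ choice edges of the values not assigned. Suppose that a $2k$-cycle remains. If it uses a rung, then it uses two rungs over the same arc $g$, because $\D$ has girth greater than $2k$. Rungs over $g$ are disjoint, so the rest of the cycle consists of two single edges, one in each of the two layers. These join ends of rungs, so they are choice edges, and their values are $a_g$ and $b_g$. Since $X^*$ is induced, this contradicts goodness.

So the cycle lies in one layer. If $k=2$, it avoids the link vertices, since $x_d^a,x_d^b$ now have only one common neighbor. It therefore projects to a 4-cycle of $\Gamma$, which is impossible. If $k\geq3$, its projection to $\Gamma$ is a tree. Each $v$ has only one copy in the layer and a cycle has no cut vertex, so each $v$ in this tree is a leaf. Hence the cycle alternates between $k$ copies of a single $x$ and $k$ vertices $v_d$. Each of the latter is adjacent to two copies of $x$, so it is spare. But the pairs of copies of $x$ with a common spare neighbor form a subgraph of a cycle of length $3(k-1)$, which has no cycle of length $k$.
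\end{proof}

\section{Arbitrary $H$ containing a cycle}\label{sec:general}

In this section we prove Theorem \ref{thm:general}. Isolated vertices of $H$ are irrelevant, so assume that there are none. Put $\mu=m_2(H)>1$, $\beta=2-1/\mu$ and $f=f_\mu$. Every subgraph of $H$ with an edge has $f\geq0$.

\subsection{The structure of $H$}

Call a subgraph {\em tight} if it has an edge and $f=0$. By \eqref{eq:modular}, two tight subgraphs of $H$ sharing an edge have a tight union, and a tight subgraph of $H$ with at least two edges is 2-connected. The maximal tight subgraphs of $H$, which we call {\em pieces}, therefore partition $E(H)$. Every union of two or more pieces has $f>0$. Let $K$ be a piece with the most edges. Then $e(K)\geq2$, and every copy of $K$ in $H$ is a piece.

We will use the following observation. If all subgraphs of a graph which have an edge satisfy $f\geq0$, then its tight subgraphs are induced. An edge of a graph is {\em separating} if deleting its two ends disconnects the graph.

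\begin{lemma}\label{lem:split}
We can write $K=K_0\cup K_1$, where $K_0\cap K_1$ is an edge $xy$, so that the following holds. There is a tight 2-connected subgraph $L\subseteq K_1$ which contains $xy$, has no separating edge, and is the only copy of $L$ in $K_1$.
\end{lemma}
\begin{proof}
Split $K$ repeatedly along separating edges. By \eqref{eq:modular}, this expresses $K$ as an amalgam of tight 2-connected bags without separating edges. Let $L$ be a bag with the most edges. Every copy of $L$ in $K$ is induced, so it lies in a single bag and hence equals that bag.

If $L$ is the only copy, take $K_1=K$ and let $K_0$ be any edge of $L$. Otherwise, we may assume that $L$ is a leaf of the smallest subtree of the tree-decomposition containing all the copies. Cut the tree-decomposition at the edge leading from $L$ towards the other copies, and let $K_1$ be the union of the bags on the side of $L$.
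\end{proof}

Let $X$ be as in Lemma \ref{lem:gap}. Obtain $Y$ from $X$ by replacing each edge with a path of length $3h$, where $h$ is a large odd constant. In the next lemma we attach just one copy of $K_0$ to each copy of $xy$. This is an edge version of the device used for cut vertices in \cite[Section 5]{GH}.

\begin{lemma}\label{lem:gadget}
One can construct in polynomial time a graph $A_0$ which is a union of copies $K_g$ of $K$, one for each $g\in E(Y)$, called {\em gadgets}, such that:
\begin{enumerate}
\item Each vertex lies in $O(1)$ gadgets and plays the same role in all of them.
\item Every edge-set $E'$ is disjoint from at least $\tau(Y)-|E'|$ gadgets.
\item Some set of $\tau(Y)$ edges meets every copy of $K$ in $A_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose edges $xx',yy'\neq xy$ of $L$, and put $B_1=K_0$, $B_2=xx'$ and $B_3=yy'$. Give the original vertices of $Y$ class 1, and give the vertices of each subdivided edge the classes $1,2,3,1,2,3,\dots,3,1$. Start with disjoint copies $K_g$. For each vertex $i$ of class $c$, identify the copies of $B_c$ in all the gadgets $K_g$ with $i\in g$. Let $e_i$ be the resulting copy of $xy$, $xx'$ or $yy'$, according as $c=1,2$ or $3$.

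No vertex of $K$ lies in all three graphs $B_c$, and any two classes induce a star forest in $Y$. This gives Item 1. The gadgets containing a given edge all contain a common vertex of $Y$. Choosing such a vertex for each edge of $E'$, and an end of $g$ for each gadget $K_g$ disjoint from $E'$, gives a vertex cover of $Y$. This gives Item 2.

For Item 3, let $C$ be a minimum vertex cover of $Y$, delete the edges $e_i$ with $i\in C$, and suppose that a copy $K'$ of $K$ remains. Since $h$ is large, $K'$ lies in the union $\widehat A$ of the gadgets over a small subtree of $Y$. Before the deletion, $\widehat A$ is an amalgam of one copy of $K_1$ for each gadget and one copy of $K_0$ for each copy of $xy$. By Lemma \ref{lem:amalgam}, tight subgraphs of $\widehat A$ are induced. So $K'$ does not contain both ends of a deleted edge. Being 2-connected, it lies in a set of bags that are connected to each other through undeleted gluing edges.

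This set contains at most one $K_0$-bag. Indeed, as $C$ is a vertex cover, the bags in the set belong to a single gadget or to the gadgets at a single vertex $i\notin C$. If $i$ has class 1, then these gadgets share their copy of $K_0$. Otherwise there are two gadgets at $i$. One of them has its other end in class 1, and so its copy of $xy$ was deleted.

Each copy of $L$ in $K'$ is induced in $\widehat A$, is 2-connected and has no separating edge. So it lies in a single bag. This is not a $K_1$-bag, since the only copy of $L$ in such a bag has lost an edge. Thus all copies of $L$ in $K'$ lie in one copy of $K_0$. But $K_0$ has fewer copies of $L$ than $K$ does, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}

After folding, copies of $K$ could combine into a copy of $H$ in unintended ways. We control this with colors. A {\em pattern} is an injective map $V(K)\to V(H)$, where the elements of $V(H)$ serve as colors. For a set $\mathcal T$ of patterns, a {\em $\mathcal T$-coloring} is a map $c:V(H)\to V(H)$ such that every piece $P\cong K$ has an isomorphism $\theta_P:K\to P$ with $c\circ\theta_P\in\mathcal T$. The identity is such a coloring when $\mathcal T$ consists of all patterns.

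Fix a minimal $\mathcal T$ admitting a coloring, along with $c$ and the maps $\theta_P$, and fix $\psi\in\mathcal T$. Call a piece $P$ {\em light} if $P\cong K$ and $c\circ\theta_P=\psi$, and {\em heavy} otherwise. By minimality, at least one piece is light.

Let $s=v(H)$ and let $r$ be the number of pieces. Choose a constant $0<\delta_1<1$ with $\delta_1e(Y)\leq\gamma M/4$. Put $\varepsilon_0=\frac13(\delta_1/2)^{s^s}$ and $\eta=\varepsilon_0/(2r)$. Let $\varepsilon>0$ be any small constant such that $2r\varepsilon<f(U)$ for every union $U$ of two or more pieces, and put $n=\lceil M^{1/(\beta-\varepsilon)}\rceil$.

Let $A$ be the disjoint union of $A_0$ and $\lceil2v(Y)/\eta\rceil$ copies of each heavy piece. Color the gadgets according to $\psi$ and the heavy pieces according to $c$. Label each vertex by its color together with an independent uniform element of $[n]$, and let $G=\lambda(A)$. Then $v(G)\leq sn$. We prove that whp
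\begin{equation}\label{eq:general}
\tau(Y)-\gamma M/2\leq\Rem_H(G)\leq\tau(Y)+o(M).
\end{equation}
Since $\tau(Y)=O(M)$, a $(1+\delta)$-approximation of $\Rem_H(G)$ then decides the formula, for some $\delta$ depending only on $H$. An algorithm with running time $2^{O(n^a)}$ thus gives $\sigma\leq a/(\beta-\varepsilon)$. Letting $\varepsilon\to0$ proves the theorem.

\paragraph{The upper bound.}
Call a lift $J$ of $K$ {\em accidental} if $v(J)>v(K)$. Since $A$ has bounded degree and $O(M)$ vertices, there are $O(M^j)$ lifts with $j$ components. Each is valid with probability at most $n^{v(K)-v(J)}$. Every component $J'$ satisfies $v(J')\geq\beta+e(J')/\mu$, and $K$ is tight, so $v(J)-v(K)\geq(j-1)\beta$. The expected number of valid accidental lifts is therefore $O(M/n)$ for $j=1$, and $O(Mn^{-\varepsilon})$ for $j\geq2$.

Delete from $G$ the images of the edges in Item 3 of Lemma \ref{lem:gadget}, and the image of one edge of each valid accidental lift. Whp this deletes at most $\tau(Y)+o(M)$ edges. Every remaining copy of $K$ is the image of a heavy piece isomorphic to $K$, so its colors form a pattern in $\mathcal T\setminus\{\psi\}$. A remaining copy of $H$ would give a $(\mathcal T\setminus\{\psi\})$-coloring, contradicting minimality.

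\paragraph{The lower bound.}
The expected number of pairs of edges of $A$ with the same image is $O(M^2/n^2+M/n)=o(M)$. Suppose that $G-E'$ is $H$-free and $|E'|<\tau(Y)-\gamma M/2$. Call a gadget or a copy of a heavy piece {\em intact} if none of its edges is mapped into $E'$. Whp, for all such $E'$, at least a $\delta_1$-fraction of the gadgets are intact, by Lemma \ref{lem:gadget}. Also, at least a $(1-\eta)$-fraction of the copies of each heavy piece are intact. If $r=1$ we are done, since whp all but $o(M)$ gadgets have distinct labels on their vertices. So assume that $r\geq2$.

Let $\Omega=[n]^{V(H)}$, and take a copy $\Omega_P$ of $\Omega$ for each piece $P$. Define an $r$-uniform hypergraph $\mathcal G$ on $\bigsqcup_P\Omega_P$. A tuple $(\omega_P)_P$ is an edge if some injective $\zeta:V(H)\to[n]$ agrees with $\omega_P$ on $V(P)$ for every $P$.

Each copy of a heavy piece $P$ gives a point of $\Omega_P$: use its labels on $V(P)$ and fill the other coordinates at random. In the same way each gadget gives a point $\omega\in\Omega$, with its labels on $V(K)$. For each light $P$, extend $\theta_P$ to a permutation of $V(H)$, and associate with the gadget the point $\omega\circ\theta_P^{-1}\in\Omega_P$. The points of intact gadgets and intact heavy pieces form an independent set of $\mathcal G$. Indeed, an edge among them would make $u\mapsto(c(u),\zeta(u))$ an embedding of $H$ in $G-E'$.

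We have $v(\mathcal G)=rn^s$ and $e(\mathcal G)=(1-o(1))n^s\prod_Pn^{s-v(P)}$. Consider a set $I$ of $j\geq2$ pieces, with union $U$, and one point in $\Omega_P$ for each $P\in I$. These points lie in at most $n^{s-v(U)}\prod_{P\notin I}n^{s-v(P)}$ edges. Since the pieces are tight and edge-disjoint, $\sum_{P\in I}v(P)-v(U)=(j-1)\beta-f(U)$. So the number of these edges is
$$O\big(n^{(j-1)(\beta-s)-f(U)}\big)\cdot e(\mathcal G)/v(\mathcal G).$$
Thus Theorem \ref{thm:containers} applies with $p=n^{\beta-s-2\varepsilon}$. It gives $\exp(O(n^{\beta-2\varepsilon}\log n))=\exp(o(M))$ containers, which do not depend on the labels. For a container $\mathcal C$, let $\mathcal C^*$ be the set of $\omega\in\Omega$ such that $\omega\circ\theta_P^{-1}\in\mathcal C\cap\Omega_P$ for all light $P$.

The gadgets split into $O(1)$ families of pairwise disjoint gadgets, and within a family the points are independent and uniform. So Hoeffding's inequality and a union bound show that whp the following holds for every container. The fraction of gadgets whose point is in $\mathcal C^*$ exceeds the density of $\mathcal C^*$ by at most $\delta_1/2$. For each heavy $P$, the fraction of its copies whose point is in $\mathcal C$ exceeds the density of $\mathcal C\cap\Omega_P$ by at most $\eta$. Take a container $\mathcal C$ of our independent set. Then $\mathcal C^*$ has density at least $\delta_1/2$, and $\mathcal C\cap\Omega_P$ has density at least $1-2\eta$ for every heavy $P$.

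Choose $\zeta\in\Omega$ uniformly. Let each $\omega_P$ agree with $\zeta$ on $V(P)$ and be independently random elsewhere. Let $\chi:[n]^{V(K)}\to[0,1]$ be the average of the indicator of $\mathcal C^*$ over the coordinates outside $V(K)$. The probability that $\omega_P\in\mathcal C$ for all light $P$ is at least $\mathbb E\prod_{P\text{ light}}\chi(\zeta\circ\theta_P|_{V(K)})$. The light pieces are distinct edges of a $v(K)$-partite $v(K)$-uniform hypergraph, whose parts are the color classes of $c$ and have size at most $s$. Applying H\"older's inequality once for each part of the complete such hypergraph shows that this expectation is at least $(\mathbb E\chi)^{s^{v(K)}}\geq3\varepsilon_0$.

The probability that $\omega_P\notin\mathcal C$ for some heavy $P$ is at most $2r\eta=\varepsilon_0$, and $\zeta$ is injective whp. Hence $\mathcal C$ spans more than $\varepsilon_0e(\mathcal G)$ edges. This contradiction proves \eqref{eq:general}. \qed

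\section{Rooted powers}\label{sec:powers}

In this section we prove Theorem \ref{thm:powers}. Let $F$ have root set $R$, $e$ edges and $v_0\neq2$ non-roots. Put $\rho=e/v_0$, $\beta=2-1/\rho$ and $f=f_\rho$.

\begin{fact}\label{fact:balanced}
The graph $F-R$ is connected. A subgraph of $F$ with $j\geq1$ non-roots has at most $\rho j$ edges, with equality only if it contains every edge of $F$.
\end{fact}
\begin{proof}
If $F-R$ had several components $S_i$, then $e=\sum e(S_i)>\rho v_0$. For the second claim, apply strict balancedness to the set of non-roots outside the subgraph.
\end{proof}

If some $J\subseteq F$ with $e(J)\geq2$ has $f(J)\leq0$, then $m_2(F^t)\geq\rho>1$ and Theorem \ref{thm:general} gives the result. So we assume that
\begin{equation}\label{eq:sparse}
f(J)>0\quad\text{for all }J\subseteq F\text{ with }e(J)\geq2.
\end{equation}
Taking $J=F$ gives $|R|\geq2$. Property \eqref{eq:sparse} extends to every power of $F$. Indeed, a subgraph with at least two roots has $f\geq2-\beta>0$ by Fact \ref{fact:balanced}, and a subgraph with at most one root is handled by Lemma \ref{lem:amalgam}.

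Fix a path $p_1p_0p_2$ in $F$ as follows. If $v_0\geq3$, it consists of non-roots. If $v_0=1$, then $F$ is a star and $p_0$ is its center.

\subsection{The graph $A$}

Let $\ell$ be a large constant depending on $F$, and let $h>\ell$ be odd. Take the graph $X$ of Lemma \ref{lem:gap}, oriented and split into at most $2\Delta$ matchings. We will apply Construction \ref{con:network}.

Call the arcs of each segment alternately {\em left} and {\em right}, starting and ending with left. Since $\D$ has bounded degree, a fixed finite set of colors suffices to color its arcs so that arcs within distance $\ell$ get different colors, and left and right arcs use disjoint sets of colors. Write $c(g)$ for the color of $g$. If $v_0\geq3$, call two colors {\em compatible} when they are distinct. If $v_0=1$, call them compatible when one is left and the other is right.

The group $W$ is a truncated version of the Magnus group. Let $q$ be a power of 2. Consider the $\F_q$-algebra with a basis consisting of the words $z_{c_1}\cdots z_{c_j}$, $0\leq j\leq\ell$, in which consecutive colors are compatible. The product of two words is their concatenation if this is a basis word, and zero otherwise. The elements with constant term 1 form a group $P$ of order $q^D$, where $D$ is a constant.

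Let $k\geq De^2$ be a multiple of $e$. Put $Q=q^k$ and $W=P\times\F_q^{\beta k-D}$, so that $|W|=Q^\beta$. Choose the least $q$ with $|W|\geq M$. Then $|W|=\Theta(M)$.

For an arc $g$, let $U_g=1+\F_qz_{c(g)}$, a subgroup of $W$ of order $q$. If $v_0=1$, then the left subgroups $U_g$ generate the abelian group $1+\mathrm{span}\{z_c:c\text{ left}\}$, which we call the left group; the right group is defined likewise. Looking at the terms of highest degree gives the following.

\begin{fact}\label{fact:free}
Consider a product of between $1$ and $\ell$ non-identity elements. It is not $1$ if $v_0\geq3$ and the factors lie in groups $U_g$ with consecutive colors distinct. It is also not $1$ if $v_0=1$ and the factors lie alternately in the left and right groups.
\end{fact}

\begin{construction}[The graph $A$]\label{con:A}
For each vertex $(d,w)$ of the cover, take a {\em terminal edge} $e(d,w)$ with a left end and a right end.
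\begin{itemize}
\item For each arc $(g,w)$ from $(d,w)$ to $(d',w')$, take a copy $F(g,w)$ of $F$, called a {\em gadget}. Identify its edges $p_0p_1$ and $p_0p_2$ with $e(d,w)$ and $e(d',w')$. Do this so that $p_0$ is the right end of both if $g$ is left, and the left end of both if $g$ is right.
\item For each $g$ and each coset $wU_g$, identify the corresponding roots of the $q$ gadgets $F(g,w')$ with $w'\in wU_g$. The union of these gadgets is called a {\em bundle}.
\end{itemize}
\end{construction}

Let $T$ be the graph obtained by performing only the first step, on $\D$ itself instead of the cover. Each vertex of $A$ lies over a vertex of $T$, its {\em type}. The left arcs and the right arcs each form a star forest. So each type belongs to the copies of $F$ of a bounded connected set of arcs, and any two of these arcs are joined by a path of at most four arcs. Hence $T$ has $O(\log q)$ vertices and bounded degree. It is locally an amalgam of copies of $F$.

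For a type $u$, let $U_u$ be generated by the groups $U_g$ such that $u$ is a root in the copy of $g$. After trivializing near $u$, the vertices of type $u$ are the pairs $(u,wU_u)$. For $uv\in E(T)$ and $w\in W$, there is an edge joining $(u,wU_u)$ to $(v,wU_v)$. We call $w$ the {\em site} of this edge.

We have $U_u\cap U_v=\{1\}$ for all $uv\in E(T)$. If $v_0\geq3$, this holds because no root is on a terminal edge, so one of the two groups is trivial. If $v_0=1$, then each type has a side: the roots of a left gadget are left and its center is right, and vice versa. The group $U_u$ lies in the group of the side of $u$, and adjacent types have opposite sides.

It follows that every edge has a unique site, every bundle is a copy of $F^q$, and $A$ has maximum degree $O(q^D)$. Every edge of $A$ either lies in a single gadget, or is a terminal edge $e(d,w)$ and lies only in the gadgets of the arcs at $(d,w)$.

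\subsection{Copies of $F$ in $A$}

\begin{lemma}\label{lem:local}
Suppose that $v_0\geq3$. Every connected subgraph $J\subseteq A$ with $1\leq e(J)\leq\ell/20$ lies in an amalgam of bundles, glued along terminal edges.
\end{lemma}
\begin{proof}
Let $\mathcal I$ be the incidence graph between bundles and terminal edges. We claim that $\mathcal I$ has no cycle through at most $\ell$ bundles. The arcs of such a cycle would form a subtree of $\D$, which we trivialize. Consecutive bundles on the cycle belong to different arcs. Passing through a bundle of the arc $g$ takes us from some $e(d,w)$ to some $e(d',wu)$ with $u\in U_g$. If $u=1$, then $d'\neq d$. The product of the elements $u$ along the cycle is 1.

A run of steps with $u=1$ is a non-backtracking walk in a tree, so it is a path. Hence some step has $u\neq1$. Moreover, two successive steps with $u\neq1$ belong to different arcs. Otherwise, the run between them would be a non-empty path which starts and ends at ends of an arc $g$ and does not begin with $g$. So successive non-identity factors have different colors. This contradicts Fact \ref{fact:free} and proves the claim.

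Any two bundles containing a vertex $a$ are joined in $\mathcal I$ by a path of length at most 6, all of whose nodes contain $a$. Hence $J$ lies in the bundles of a ball of radius $6e(J)$ in $\mathcal I$. By the claim, this ball is a tree, and the nodes in it containing any given vertex form a subtree. So its bundles form an amalgam.
\end{proof}

A {\em root-splitting} of $F$ is obtained by replacing each root with one or more roots and dividing its edges among them. Call a subgraph of $A$ {\em innocent} if it is not a gadget. The next lemma is the key property of $A$.

\begin{lemma}\label{lem:rigid}
Let $F^*$ be a root-splitting of $F$ without isolated vertices. For any prescribed images of its roots, there are only $O(1)$ embeddings of $F^*$ in $A$ with an innocent image.
\end{lemma}
\begin{proof}
{\bf Case 1: $v_0=1$.} Here $F^*=F$, and we are counting common neighbors of given vertices $a_1,\dots,a_{|R|}$. These neighbors have $O(1)$ possible types. It suffices to show that if two common neighbors $b\neq b'$ have the same type $v$, then the star with center $b$ is a gadget.

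Trivialize near $v$, and let $w_i,w_i'$ be the sites of $a_ib,a_ib'$. Write $u_i$ for the type of $a_i$. Then $w_i'=w_il_i$ with $1\neq l_i\in U_{u_i}$. For any $i,j$ we also have $w_j=w_ir$ and $w_j'=w_i'r'$ with $r,r'\in U_v$. Hence $l_ir'l_j^{-1}r^{-1}=1$. Comparing terms of degree one gives $r=r'$ and $l_i=l_j$. Fact \ref{fact:free} then gives $r=1$.

So all the edges $a_ib$ have the same site $w$, and all the groups $U_{u_i}$ contain the same element $l\neq1$. Take a color occurring in $l$. Only one nearby arc $g$ has this color, so every $a_i$ is a root of $F(g,w)$. Locally $T$ is an amalgam of stars, hence a tree. So $v$ is the type of the center of $F(g,w)$, and $b$ is this center.

{\bf Case 2: $v_0\geq3$.} Vertices of $A$ which are not roots have degree bounded in terms of $F$ alone. Let $j$ exceed this bound and also $|R|+2$. We take $\ell\geq20je$.

Suppose that there are many innocent embeddings. By the sunflower lemma, followed by a greedy selection, we find $j$ of them and a non-empty set $S_0$ of non-roots such that the embeddings agree outside $S_0$ and map $S_0$ to pairwise disjoint sets. Let $S$ be a component of $F[S_0]$. Call its $j$ images {\em petals}, and let $B$ be the common image of its neighborhood in $F^*$.

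We have $|B|\geq2$. Otherwise the at least $\rho|S|$ edges meeting $S$ would span at most $|S|+1$ vertices of $F$, giving $f\leq1-\beta<0$, contrary to \eqref{eq:sparse}. By Lemma \ref{lem:local}, the petals and their edges lie in an amalgam $\widehat A$ of bundles. Any two vertices of $B$ are joined by $j$ internally disjoint paths, so they are roots and lie in a common bag. A root lies in only one bundle. Hence $B$ consists of roots of a single bundle $\mathcal B$. Fix a petal which avoids all the roots of $\mathcal B$.

This petal lies in $\mathcal B$. If not, there is a terminal edge of $\mathcal B$ whose two ends separate a non-empty part $S'$ of the petal from the rest of the embedded graph and from $\mathcal B$. By balancedness, at least $\rho|S'|$ embedded edges meet $S'$. Together with the terminal edge, they form a subgraph of $\widehat A$ with at most $|S'|+2$ vertices and at least $\rho|S'|+1$ edges. This subgraph has $f\leq0$, contradicting \eqref{eq:sparse} and Lemma \ref{lem:amalgam}.

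The petal is connected, so it lies in one gadget of $\mathcal B$. The embedded edges meeting it form a subgraph of this gadget with $|S|$ non-roots and at least $\rho|S|$ edges. By Fact \ref{fact:balanced}, they form the whole gadget. So the embedding was not innocent, a contradiction.
\end{proof}

\subsection{Folding $A$}

Put $r=k|R|+1$. For each type $u$, fix a trivialization near $u$. Name the vertex $(u,wU_u)$ by the unique element of $wU_u$ whose coefficients at the generators $z_c$ of $U_u$ vanish. Names are thus points of $\F_q^{\beta k}$. Independently for each $u$, choose a map $\Phi_u:\F_q^{\beta k}\to\F_q^k$ whose coordinates are independent uniformly random polynomials of degree at most $2er$. Label a vertex of type $u$ and name $w$ by $(u,\Phi_u(w))$. By interpolation, the values of the maps $\Phi_u$ at any $2er$ distinct vertices are independent and uniform.

\begin{lemma}\label{lem:fold}
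There is $t_0=t_0(F)$ such that whp there are no $t_0$ valid innocent lifts of $F$ with the same root labels and pairwise disjoint sets of non-root labels.
\end{lemma}
\begin{proof}
Fix a tuple $y$ of labels for the roots. Call a valid innocent lift with these root labels a {\em $y$-lift}. Since $F$ is connected and $T$ has bounded degree, there are $O(1)$ possibilities for the types of the non-roots in a $y$-lift. Let $Z$ be the number of $r$-tuples of $y$-lifts with pairwise disjoint sets of non-root labels. We first show that $\mathbb EZ=O(1)$.

An $r$-tuple involves at most $2er$ vertices, so we may treat the labels as independent. Choose the lifts one at a time. The next lift $(J,\varphi)$ can meet the earlier ones only in vertices lying over roots. Call these vertices of $J$ {\em old} and the others {\em new}. If there are $\nu$ new vertices, then the conditional probability that $J$ is valid with root labels $y$ is at most $Q^{v_0-\nu}$. It suffices to show that these bounds sum to $O(1)$ over all innocent $J$. For this we may fix the isomorphism class of $(J,\varphi)$, the types of its vertices, and its old vertices, as there are $O(1)$ choices for these.

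A {\em bridge} is a component of the graph induced by $J$ on the new vertices, together with all edges of $J$ meeting it. The bridges partition $E(J)$. Let $B$ be a bridge with $\nu_B$ new vertices and $e_B$ edges, and let $N_B$ be the number of ways to place it in $A$. We claim that, apart from one exceptional case,
\begin{equation}\label{eq:bridge}
N_B\,Q^{-\nu_B}=O(Q^{-e_B/\rho}).
\end{equation}
We use that $A$ has maximum degree $O(q^D)$ and that $q^{De}\leq Q^{1/e}$.

Suppose first that $B$ has no old vertex. If $e_B=1$, then $N_B\leq Q^\beta$ and $\nu_B=2$, which gives \eqref{eq:bridge}. If $e_B\geq2$, then $N_B=O(Q^{\beta+1/e})$ and $\nu_B\geq\beta+e_B/\rho+f(\varphi(B))$. By \eqref{eq:sparse}, $f(\varphi(B))$ is a positive multiple of $1/e$, so \eqref{eq:bridge} holds again.

Suppose now that $B$ has an old vertex. Then $N_B=O(Q^{1/e})$. All vertices over non-roots are new, so $\nu_B\geq e_B/\rho$ by Fact \ref{fact:balanced}. If this inequality is strict, then the difference is at least $1/e$, and \eqref{eq:bridge} follows. The exceptional case is that of equality. Then $B=J$ and $\nu=v_0$, so $J$ is a root-splitting of $F$ all of whose roots are old. By Lemma \ref{lem:rigid}, there are $O(1)$ innocent choices for $J$, as required.

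In all other cases, multiplying \eqref{eq:bridge} over the bridges bounds the sum by $Q^{v_0}\cdot O(Q^{-e/\rho})=O(1)$. This proves that $\mathbb EZ=O(1)$.

Now fix also the types of the non-roots. Let $Y\subseteq(\F_q^k)^{v_0}$ be the set of tuples of values $\Phi_u(w)$ taken on the non-roots by $y$-lifts with these types. Multiplication in $W$ is given by polynomials of bounded degree, and only boundedly many types and arcs are involved. So $Y$ is defined by one of finitely many formulas, independent of $q$ and $X$. The parameters are $y$, the coefficients of the relevant maps $\Phi_u$, and the group elements relating the trivializations.

Apply Lemma \ref{lem:definable} to $Y$. Its second outcome implies $Z=\Omega(q^r)$, which has probability $O(q^{-r})$ by Markov's inequality. There are $O((q^k\log q)^{|R|})=o(q^r)$ choices of $y$ and the types. So whp every such $Y$ is covered by $O(1)$ fibers. Two lifts in the same fiber share a non-root label, and the lemma follows.
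\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:powers}]
Let $t\geq t_0$, and let $X^*$ be given by Lemma \ref{lem:route}. Let $A^*\subseteq A$ be the union of the gadgets of the arcs of $X^*$, and let $G=\lambda(A^*)$. Then $v(G)=O(Q\log q)=O(M^{1/\beta}\log M)$. We show that whp
$$\tau(X^*)-o(M)\leq\Rem_{F^t}(G)\leq\tau(X^*).$$
By Lemma \ref{lem:gap}, this gives $\pi(F^t)\geq\sigma\beta$.

For the upper bound, delete the images of the terminal edges of a minimum vertex cover of $X^*$. Suppose that a copy of $F^t$ remains, and choose a preimage in $A^*$ for each of its edges. This gives $t$ valid lifts of $F$ with the same root labels and disjoint non-root labels. They are all innocent. Indeed, a gadget contained in $A^*$ has both of its terminal edges at vertices of $X^*$. Since $X^*$ is induced, the gadget belongs to an arc of $X^*$, and so it has lost an edge. This contradicts Lemma \ref{lem:fold}.

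For the lower bound, note that $A$ has $O(M\log M)$ gadgets and $O(M\log M/q)=o(M)$ bundles. Call a gadget {\em spoilt} if one of its vertices has the same label as another vertex of its bundle. This has probability $O(q/Q)$, so whp only $o(M)$ gadgets are spoilt. The expected number of pairs of edges with the same image is
$$O\big((M^2/Q^2+Mq^D/Q)\log M\big)=o(M).$$
So whp every $E'\subseteq E(G)$ has at most $|E'|+o(M)$ preimages in $A^*$.

Suppose that $G-E'$ is $F^t$-free. Then each bundle contains at most $t-1$ unspoilt gadgets of $X^*$ avoiding these preimages. Hence only $o(M)$ gadgets of $X^*$ avoid them. The gadgets containing any given edge belong to arcs with a common end. Therefore $\tau(X^*)\leq|E'|+o(M)$, as required.
\end{proof}

\section{Putting it all together}\label{sec:final}

\begin{proof}[Proof of Corollary \ref{cor:forest}]
If $H$ is a forest, then $\ex(n,H)=O(n)$ and exhaustive search gives $\pi(H)\leq1$. Otherwise $m_2(H)>1$, and Theorem \ref{thm:general} gives $\pi(H)>1$.
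\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The upper bounds in Items 1--3 follow from \eqref{eq:upper} and the estimates $\ex(n,C_{2k})=O(n^{1+1/k})$ \cite{BS}, $\ex(n,K_{s,t})=O(n^{2-1/s})$ \cite{KST} and $\ex(n,\theta_{\ell,t})=O(n^{1+1/\ell})$ \cite{FS}. The lower bound in Item 1 is Theorem \ref{thm:cycles}. For Item 2, apply Theorem \ref{thm:powers} to $K_{1,s}$ rooted at its leaves. For Item 3, apply it to a path of length $\ell$ rooted at its ends. This path is strictly balanced, with density $\ell/(\ell-1)$ and $\ell-1\geq3$ non-roots.

Now let $\alpha\in(1,2)$ be rational and put $\rho=1/(2-\alpha)$. By \eqref{eq:upper} and Theorem \ref{thm:powers}, it suffices to find a strictly balanced bipartite $F$ of density $\rho$, whose number of non-roots is not 2, with $\ex(n,F^t)=O(n^\alpha)$ for all large $t$. We may allow edges between roots, not counted in the density. Deleting these edges, and then any isolated roots, preserves all the required properties.

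The proof of the rational exponents conjecture, found by Epoch AI and presented in \cite[Section 2]{CJJ}, gives a balanced bipartite $F$ of density $\rho$ with $\ex(n,F^t)=O(n^\alpha)$ for all $t$. If a non-empty proper set $S$ of non-roots has $e(S)=\rho|S|$, then $F-S$ is again balanced of density $\rho$, and $(F-S)^t\subseteq F^t$. So we may assume that $F$ is strictly balanced. We are done unless $F$ has exactly two non-roots. In that case $2\rho$ is an integer. Both non-roots have degree greater than $\rho$, and their degrees sum to at most $2\rho+1$. So $2\rho$ is odd.

For such $\rho$ we use a different graph. For $\rho=3/2$, let $F$ be the 1-subdivision of $K_{1,3}$, rooted at its leaves. It is strictly balanced and has four non-roots. Its power $F^t$ is the 1-subdivision of $K_{3,t}$, so $\ex(n,F^t)=O(n^{4/3})$ by \cite{CJL}.

To pass from $\rho$ to $\rho+1$, add two new roots, one joined to each side of the bipartition of $F$. This adds $|S|$ to every $e(S)$, so it preserves strict balancedness, and it does not change the non-roots. It has the effect of adding two such vertices to $F^t$. By a theorem of Erd\H{o}s and Simonovits (the case $k=1$ of \cite[Theorem 1.3]{CJJ}), doing so to a connected bipartite graph with Tur\'an number $O(n^{2-1/\rho})$ gives a graph with Tur\'an number $O(n^{2-1/(\rho+1)})$. This covers all the remaining values of $\rho$.
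\end{proof}

We have not proved that $\pi(H)=\alpha(H)$ for every bipartite $H$ containing a cycle, and we do not know whether this is true. Two specific cases not covered by our arguments are $K_{3,3}$ and $\theta_{3,t}$ with $t$ large.

\end{document}
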